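\documentclass[reqno, oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}

\title{On the inverse problem for $k$-abelian complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-abelian complexity; inverse problem; uniformly recurrent words}
\subjclass[2020]{68R15 and 37B10}

\begin{document}
\begin{abstract}
For every $k$ and every alphabet, we determine up to asymptotic equivalence which functions are $k$-abelian complexities of infinite words. We also determine all the ways in which the complexities of levels $1,\dots,K$ can grow together, and realize each of them by a uniformly recurrent word. For binary words, the unbounded abelian complexity functions are described exactly.
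\end{abstract}
\maketitle

\section{Introduction}

Which functions are $k$-abelian complexities? We answer this question up to an asymptotic equivalence which, for monotone functions, is the usual one in the theory of growth.

We begin with notation. Let $\N=\{0,1,2,\dots\}$, and let $\A$ be an alphabet of $m\geq2$ letters, one of which is $0$. We write $|u|_w$ for the number of occurrences of a word $w$ in a word $u$. An infinite word is \emph{uniformly recurrent} if each of its factors occurs with bounded gaps.

\begin{definition}[see \cite{KSZ13}]
Two words $u,v$ are \emph{$k$-abelian equivalent} if $|u|_w=|v|_w$ for all non-empty words $w$ of length at most $k$. The \emph{$k$-abelian complexity} $\PP^{(k)}_\omega(n)$ of $\omega\in\A^{\N}$ counts the equivalence classes among its factors of length $n$.
\end{definition}

The case $k=1$ is the abelian complexity of \cite{RSZ}. We put $\PP^{(0)}_\omega=1$, $D_0=0$ and
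\[d_1=m-1,\qquad d_k=(m-1)^2m^{k-2}\ \ (k\geq2),\qquad D_k=d_1+\cdots+d_k=m^k-m^{k-1}.\]

The function $\PP^{(k)}_\omega$ need not be monotone. It can be unbounded and still return to the value $2$ infinitely often. So we need a way of comparing functions that retains such fluctuations. A \emph{profile} is an even function $f:\Z\to[1,\infty)$ with $f(0)=1$. Functions on the positive integers with values in $[1,\infty)$ are extended to profiles without further notice. For an integer $r\geq1$, define
\[f^{[r]}(n):=\inf_{n=n_1+\cdots+n_r}\ \max_i f(n_i),\qquad
\widehat f(n):=\inf_{s\geq1}\ \inf_{n=n_1+\cdots+n_s}\ \sum_i f(n_i),\]
where the $n_i$ are integers of any sign. Thus $\widehat f$ is the largest subadditive function on $\Z$ that lies below $f$. We write $f\lesssim g$ if $f\leq Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

\begin{definition}
Two profiles $f,g$ are \emph{equivalent} if $f^{[r]}\lesssim g$ and $g^{[r]}\lesssim f$ for some $r$.
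\end{definition}

This relation is transitive, because $(f^{[r]})^{[s]}=f^{[rs]}$. If $f$ is non-decreasing on $\N$, then $f^{[r]}(n)=f(\lceil n/r\rceil)$ for $n\geq0$, and we recover the standard equivalence of growth functions. If $f(a+b)\lesssim f(a)+f(b)$, then $f^{[r]}\asymp f$, so that the bounds below are sharp up to constant factors at every $n$.

Our first result solves the inverse problem at each level $k$.

\begin{theorem}\label{thm:one}
Let $k\geq1$. A profile $f$ is equivalent to the $k$-abelian complexity of a word over $\A$ if and only if $f^{[r]}\lesssim\widehat f^{\,D_k}$ for some $r$. More precisely, every $k$-abelian complexity $f$ satisfies
\begin{equation}\label{eq:one}
f\lesssim \widehat f^{\,D_k},
\end{equation}
and for every profile satisfying \eqref{eq:one} there are $\omega\in\A^{\N}$ and $r$ with $f^{[r]}\lesssim\PP^{(k)}_\omega\lesssim f$.
\end{theorem}

The second result describes how different levels can grow together. As in \cite{KSZ17}, growth is measured by $\mathcal U^{(k)}_\omega(n):=\max_{1\leq h\leq n}\PP^{(k)}_\omega(h)$.

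\begin{theorem}\label{thm:two}
Let $K\geq1$ and $f_0=1$. For every $\omega\in\A^{\N}$, the functions $f_k=\mathcal U^{(k)}_\omega$ satisfy
\begin{equation}\label{eq:two}
f_{k-1}\lesssim f_k\lesssim f_{k-1}\,\widehat{f_k}^{\,d_k}\qquad(1\leq k\leq K).
\end{equation}
Conversely, if non-decreasing profiles $f_1,\dots,f_K$ satisfy \eqref{eq:two}, then there are a uniformly recurrent word $\omega\in\A^{\N}$ and an integer $r$ such that
\[f_k(\lceil n/r\rceil)\lesssim\PP^{(k)}_\omega(n)\lesssim f_k(n)\qquad(1\leq k\leq K,\ n\geq1).\]
\end{theorem}

For $f(n)=n^\alpha$ we have $\widehat f(n)\asymp n^{\min(1,\alpha)}$, which gives the following special case.

\begin{corollary}\label{cor:exp}
Put $\alpha_0=0$. There is a word $\omega\in\A^{\N}$ with $\PP^{(k)}_\omega(n)\asymp n^{\alpha_k}$ for $1\leq k\leq K$ if and only if $0\leq\alpha_k-\alpha_{k-1}\leq d_k$ for all these $k$. The word can be chosen uniformly recurrent.
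\end{corollary}

By Theorem \ref{thm:two}, uniform recurrence places no restriction on growth. It does restrict fluctuation.

\begin{theorem}\label{thm:three}
There is a binary word whose abelian complexity is not equivalent to the $k$-abelian complexity of any uniformly recurrent word, for any $k$ and any finite alphabet.
\end{theorem}

Much of the work on $k$-abelian complexity concerns particular words. Chen, L\"u and Wu \cite{CLW} showed that all $k$-abelian complexities of the Cantor sequence are $3$-regular; in terms of Corollary \ref{cor:exp}, this sequence has $\alpha_k=\log_32$ for every $k$. Their theorem supported the conjecture of Parreau, Rigo, Rowland and Vandomme \cite{PRRV} that automatic sequences have regular $k$-abelian complexities. Allouche, Rampersad, Rigo, Shallit and Stipulanti \cite{ARRSS} recently disproved that conjecture.

For general words, the extreme cases have been studied. Karhum\"aki, Saarela and Zamboni proved that the largest order is $n^{D_k}$ \cite{KSZ13}, and that uniformly recurrent words can have unbounded complexity of arbitrarily slow growth \cite{KSZ17}. The work closest to ours is that of Cassaigne, Karhum\"aki and Saarela \cite{CKS}. They determined how much the complexity can increase from one level to the next, and how much it can fluctuate. For the factor complexity, the inverse problem was solved up to equivalence by Greenfeld, Moreira and Zelmanov \cite{GMZ}, following the solution of Bell and Zelmanov \cite{BZ} for hereditary languages. Theorems \ref{thm:one} and \ref{thm:two} are the $k$-abelian counterparts of these results. We do not determine which of the admissible functions come from automatic sequences.

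Section 2 treats the abelian complexity of binary words, where an exact description is possible. In Section 3 we prove the necessary conditions and reduce the constructions to lattice paths. The three theorems are proved in Section 4.

\section{Abelian complexity}

On two letters, the connection with subadditive functions involves no loss. When $M$ vanishes on the negative integers, the function $M$ below counts the ones in the prefixes of a prefix normal word; see \cite{CLR}. The Cantor sequence is such a word \cite[Lemma 2]{CLW}.

\begin{proposition}\label{prop:binary}
An unbounded profile $f$ is the abelian complexity of a word over $\{0,1\}$ if and only if
\[f(n)=1+M(n)+M(-n)\]
for a subadditive function $M:\Z\to\Z$ with $M(-1)=M(0)=0$ and $M(1)=1$.
\end{proposition}
\begin{proof}
Let $\omega$ be a word containing both letters, and let $S(y)$ count the ones in its prefix of length $y$. Put
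\begin{equation}\label{eq:M}
M(n):=\max\{S(y+n)-S(y)\mid y,\,y+n\in\N\}.
\end{equation}
If $y$ and $y+a+b$ lie in $\N$, then so does $y+a$ or $y+b$. Hence $M$ is subadditive. Moving a window by one position changes its number of ones by at most $1$. So this number takes every value from $-M(-n)$ to $M(n)$, which gives the formula for $f$.

Conversely, let $M$ be given. Note that $|M(a)-M(b)|\leq|a-b|$. We define an integer-valued function $S$ on an increasing sequence of finite subsets of $\N$, keeping the condition
\begin{equation}\label{eq:lip}
S(y)-S(z)\leq M(y-z).
\end{equation}
At each stage we treat one integer $n\neq0$. Choose a large $y$, and set
\[S(y):=\left\lfloor\tfrac12\big(M(y)-M(-y)\big)\right\rfloor,\qquad S(y+n):=S(y)+M(n).\]
The two new points satisfy \eqref{eq:lip} in both orders, since $M(n)+M(-n)\geq0$. For a new point $y'$ and an old point $z$, both $M(y'-z)-S(y')+S(z)$ and $M(z-y')-S(z)+S(y')$ equal $f(y)/2+O(1)$, with an error bound independent of $y$. As $f$ is unbounded, a suitable $y$ preserves \eqref{eq:lip}.

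Let $Y$ be the union of these finite sets. Extend $S$ to $\N$ by McShane's formula \cite{McS},
\[S(y):=\min_{z\in Y}\big(S(z)+M(y-z)\big).\]
The minimum exists, since the terms are integers bounded below by $S(z_0)-M(z_0-y)$ for any fixed $z_0\in Y$. The extension satisfies \eqref{eq:lip}, so its increments form a binary word. For this word, \eqref{eq:M} returns the given function $M$.
\end{proof}

\begin{corollary}
If $f$ is the abelian complexity of a non-constant binary word, then $f-1$ is subadditive on $\Z$ and $f(1)=2$. Conversely, for every unbounded integer-valued profile with these two properties, there is a binary word $\omega$ with $f\leq\PP^{(1)}_\omega\leq f+1$.
\end{corollary}
\begin{proof}
The first claim follows from the first paragraph of the previous proof. For the second, take $M(n)=\lceil(f(n)-1+n)/2\rceil$.
\end{proof}

\section{From $k$-abelian equivalence to lattice paths}

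For $\omega\in\A^{\N}$, let $\Psi_k(y,n)\in\Z^{\A^k}$ count the occurrences of the words of length $k$ that start at the positions $y,\dots,y+n-1$. In particular, $\Psi_0(y,n)=n$. Put
\[\Pi_k(n):=\{\Psi_k(y,n)\mid y\in\N\},\qquad B_k(n):=1+\operatorname{diam}\Pi_k(n),\]
where the diameter is taken in the maximum norm.

The $k$-abelian class of a factor $u$ determines the vector $(|u|_w)_{w\in\A^k}$. It is in turn determined by this vector and the last $\min(|u|,k-1)$ letters of $u$. The vector lies within distance $k$ of the corresponding $\Psi_k(y,n)$. Therefore
\begin{equation}\label{eq:Pi}
\PP^{(k)}_\omega(n)\asymp|\Pi_k(n)|.
\end{equation}
The next lemma refines the bounds of \cite{KSZ13,CKS} by putting $B_k(n)$ in the place of $n$.

\begin{lemma}\label{lem:nec}
The profile $B_k$ is subadditive on $\Z$, and
\[B_k\lesssim\PP^{(k)}_\omega\lesssim\PP^{(k-1)}_\omega B_k^{d_k},\qquad \PP^{(k)}_\omega\lesssim B_k^{D_k}.\]
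\end{lemma}
\begin{proof}
For $a,b\geq0$ we have $\Psi_k(y,a+b)=\Psi_k(y,a)+\Psi_k(y+a,b)$. This gives $B_k(a+b)\leq B_k(a)+B_k(b)$ and $B_k(a)\leq B_k(a+b)+B_k(b)$, which together cover all choices of signs. Each coordinate of $\Psi_k(y,n)$ changes by at most $1$ when $y$ increases by $1$, so $B_k(n)\leq|\Pi_k(n)|$.

Let $\rho,\lambda:\mathbb Q^{\A^k}\to\mathbb Q^{\A^{k-1}}$ be the linear maps induced by deleting the last and the first letter. Then
\[\rho\Psi_k(y,n)=\Psi_{k-1}(y,n),\qquad\lambda\Psi_k(y,n)=\Psi_{k-1}(y+1,n)=\Psi_{k-1}(y,n)+O(1).\]
The common kernel of $\rho$ and $\lambda$ has dimension $d_k$. This is clear for $k=1$. For $k\geq2$, its elements consist of one $m\times m$ matrix with zero row and column sums for each middle word of length $k-2$.

Hence $\Pi_k(n)$ is covered by $O(|\Pi_{k-1}(n)|)$ affine subspaces of dimension $d_k$. Each of them projects injectively onto some $d_k$ coordinates, and so contains at most $B_k(n)^{d_k}$ points of $\Pi_k(n)$. The last inequality follows by induction, since $B_{k-1}\lesssim B_k$.
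\end{proof}

In the other direction, all $D_K$ degrees of freedom can be controlled independently. Fix $K$, write $D=D_K$, and let $\pi_k$ be the projection of $\Z^D$ onto its first $D_k$ coordinates. A \emph{path} is a map $F:\N\to\Z^D$ with bounded increments. Put
\[\Delta_k(n):=\{\pi_k(F(y+n)-F(y))\mid y\in\N\}.\]
Let $\Delta^*_k(n)$ consist of those elements that are attained on an infinite set of $y$ with bounded gaps.

\begin{lemma}\label{lem:code}
For every path $F$ there are words $\omega,\omega'\in\A^{\N}$, with $\omega'$ uniformly recurrent, such that for $1\leq k\leq K$,
\[\PP^{(k)}_\omega(n)\asymp|\Delta_k(n)|\qquad\text{and}\qquad|\Delta^*_k(n)|\lesssim\PP^{(k)}_{\omega'}(n)\lesssim|\Delta_k(n)|.\]
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the set of finite words beginning with $0^K$. For $U\in\mathcal W$ and $k\leq K$, let $c_k(U)$ count the occurrences of the words of length $k$ in $U0^K$ that start inside $U$. The map $c_k$ is additive under concatenation, $\rho c_k=c_{k-1}$, and $c_0(U)=|U|$.

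For $k\geq1$, the vector $c_k(U)$ counts the edges of a closed walk in the de Bruijn graph with vertex set $\A^{k-1}$ and edge set $\A^k$. Any closed walk can be spliced into the walk of a suitable $U$ after the prefix $0^K$, so its edge vector has the form $c_k(U')-c_k(U)$. The graph is strongly connected. Hence $c_k(\mathcal W)$ spans its cycle space, which has dimension $m^k-m^{k-1}+1=D_k+1$.

The kernel of $\rho$ on this space therefore has dimension $d_k$. After clearing denominators, we can write a basis of the kernel as
\[c_k(U_l^+)-c_k(U_l^-),\qquad D_{k-1}<l\leq D_k,\qquad U_l^\pm\in\mathcal W.\]
Do this for $k=1,\dots,K$. By induction on $k$, the vectors $c_k(U_l^+)-c_k(U_l^-)$ with $l\leq D_k$ are linearly independent, while those with $l>D_k$ vanish. Let $L_k$ be the injective linear map with the former vectors as columns. For $\varepsilon\in\{-1,0,1\}^D$, the words
\[W_\varepsilon:=\prod_{l=1}^D(U_l^+)^{1+\varepsilon_l}(U_l^-)^{1-\varepsilon_l}\]
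have a common length $Q$, and $c_k(W_\varepsilon)=c_k(W_0)+L_k\pi_k\varepsilon$.

Choose $Q'$ so large that $F'(y):=\lfloor F(Qy)/Q'\rfloor$, rounded coordinatewise, has increments in $\{-1,0,1\}^D$. Let $\omega:=\prod_{y\geq0}W_{F'(y+1)-F'(y)}$. Then
\begin{equation}\label{eq:code}
\Psi_k(y,n)=\frac nQc_k(W_0)+\frac1{Q'}L_k\pi_k\big(F(y+n)-F(y)\big)+O(1).
\end{equation}
For fixed $n$, each of the vectors $\Psi_k(y,n)$ and $\pi_k(F(y+n)-F(y))$ thus determines the other up to $O(1)$ choices. With \eqref{eq:Pi}, this proves the first claim.

Take for $\omega'$ a point of a minimal subshift in the orbit closure of $\omega$. Its factors are factors of $\omega$, which gives the upper bound. Every long enough factor of $\omega$, and hence of $\omega'$, contains a window attaining any given element of $\Delta_k^*(n)$. The lower bound now follows from \eqref{eq:code}.
\end{proof}

\section{$k$-abelian complexity}

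It remains to construct paths with prescribed sets of differences. Our paths consist of excursions from $0$ in which one coordinate moves at a time. A short window then sees only a segment of a coordinate axis, whereas long windows see a whole box.

\subsection{Arbitrary profiles}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $f=\PP^{(k)}_\omega$. Since $B_k$ is subadditive and $B_k\lesssim f$, we have $B_k\lesssim\widehat f$. So Lemma \ref{lem:nec} gives \eqref{eq:one}. For any profile we have $\widehat f\leq rf^{[r]}$, and hence
\begin{equation}\label{eq:hat}
\widehat f\asymp\widehat g\quad\text{whenever $f$ and $g$ are equivalent.}
\end{equation}
Since $f^{[r]}$ is equivalent to $f$, the first assertion of the theorem follows from the second.

Now let $D=D_k$ and suppose that $f\leq C\widehat f^{\,D}$ with $C\geq1$. If some $f^{[r]}$ is bounded, a constant word will do. Assume that none is. By Lemma \ref{lem:code}, we need a path with $f^{[2D]}(n)\lesssim|\Delta_k(n)|\lesssim f(n)$.

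For each integer $a\geq1$, assign to $h\in\Z$ the cost $\min(1,\widehat f(h)/a)$ if $f(h)\leq a^D$, and the cost $\widehat f(h)/a$ otherwise. Let $\nu_a(n)$ be the infimum of the total cost over all ways of writing $n$ as a possibly empty sum of integers. The function $\nu_a$ is even and subadditive, and it is non-increasing in $a$. For every integer $s\geq1$,
\begin{equation}\label{eq:nu}
\nu_a(n)<s\quad\Longrightarrow\quad f^{[s]}(n)\leq C(sa)^D.
\end{equation}
Indeed, consider a sum of cost less than $s$. At most $s-1$ of its terms $h$ have $f(h)\leq a^D$ and cost $1$. The remaining terms add up to an integer $h'$ with $\widehat f(h')\leq sa$, so that $f(h')\leq C(sa)^D$. In particular, \eqref{eq:nu} shows that every $\nu_a$ is unbounded.

Let $\theta(t):=\max(0,\min(1,t))$. For $v\in\{0,\dots,a\}^D$, define $\Phi_{a,v}:\Z\to\Z^D$ by
\[\Phi_{a,v}(y)_l:=\big\lfloor v_l\,\theta\big(2l-1-\nu_a(y)\big)\big\rfloor\qquad(1\leq l\leq D).\]
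Then $\Phi_{a,v}(0)=v$, and $\Phi_{a,v}(y)=0$ when $\nu_a(y)\geq2D$. The $l$-th coordinate varies only while $\nu_a(y)$ is between $2l-2$ and $2l-1$. So if $\nu_a(h)\leq1$, then $\Phi_{a,v}(y+h)-\Phi_{a,v}(y)$ has at most one non-zero coordinate. Its absolute value is at most $a\nu_a(h)+1\leq2f(h)$.

List all triples $(a_i,v_i,n_i)$ with $v_i\in\{0,\dots,a_i\}^D$, $n_i\geq1$ and $\nu_{a_i}(n_i)\geq2D$. We choose $y_i\in\N$ inductively, and put
\[X_i:=\{y\in\Z\mid\nu_{a_i}(y-y_i)\leq\nu_{a_i}(n_i)\}.\]
For $A=\max(a_1,\dots,a_i)$, the sets $X_1,\dots,X_i$ are bounded with respect to $\nu_A$, while $\nu_A$ is unbounded. We can thus choose $y_i$ so that $X_i$ is at $\nu_A$-distance more than $1$ from the earlier sets. Then any two sets $X_i,X_j$ are at distance more than $1$ for both $\nu_{a_i}$ and $\nu_{a_j}$. Define
\[F(y):=\sum_i\Phi_{a_i,v_i}(y-y_i).\]

Consider a non-zero difference $F(y+n)-F(y)$. Among the sets $X_i$ containing $y$ or $y+n$, take one for which $a=a_i$ is largest. If $f(n)>a^D$, the difference lies in the cube of radius $f(n)^{1/D}$ about $0$. Otherwise $\nu_a(n)\leq1$, so neither point lies in another set $X_j$. The difference then lies on a coordinate axis and has length at most $2f(n)$. Hence $|\Delta_k(n)|\lesssim f(n)$, and the case $n=1$ shows that $F$ is a path.

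Finally, given $n\geq1$, let $a\geq0$ be the largest integer with $C(2Da)^D<f^{[2D]}(n)$. If $a\geq1$, then $\nu_a(n)\geq2D$ by \eqref{eq:nu}. Every triple $(a,v,n)$ is then on the list, and $F(y_i+n)-F(y_i)=-v$ for its index $i$. In all cases $|\Delta_k(n)|\geq(a+1)^D\gtrsim f^{[2D]}(n)$.
\end{proof}

For a non-decreasing profile, the function $\widehat f$ is easy to compute:
\begin{equation}\label{eq:mono}
\widehat f(n)\asymp\min_{1\leq h\leq n}\frac{n f(h)}h.
\end{equation}
Indeed, $\widehat f(n)\leq\lceil n/h\rceil f(h)$. On the other hand, the right-hand side is at most $f(n)$, is non-decreasing, and has non-increasing ratio to $n$. It is therefore a subadditive minorant of $f$.

\begin{remark}
Fix an integer $s\geq2$ and let $N_j=2^{s^j}$. Put $f(1)=1$, and $f(n)=N_j$ for $N_j\leq n<N_{j+1}$. Then $f(n)\leq n$. However, by Theorem \ref{thm:one} and \eqref{eq:mono}, $f$ is equivalent to a $k$-abelian complexity over $\A$ exactly when $s\leq D_k$. This example also shows that $f^{[r]}$ cannot be replaced by $f$ in the lower bound of Theorem \ref{thm:one}, because $\PP^{(k)}_\omega(n+1)\lesssim\PP^{(k)}_\omega(n)$ for every word.
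\end{remark}

\subsection{Simultaneous growth in uniformly recurrent words}

We first check that \eqref{eq:two} is necessary. The function $B_k^*(n):=\max_{|h|\leq|n|}B_k(h)$ is subadditive. By Lemma \ref{lem:nec}, $f_k=\mathcal U^{(k)}_\omega$ satisfies $B_k^*\lesssim f_k\lesssim f_{k-1}(B_k^*)^{d_k}$. The first inequality gives $B_k^*\lesssim\widehat{f_k}$. Since $f_{k-1}\leq f_k$, we obtain \eqref{eq:two}.

For the converse, every excursion must recur with bounded gaps, so small excursions have to occur during large ones. This could thicken the segments seen by short windows and create too many differences. To prevent it, we let the large excursions move only at the times in a Cantor set of integers. The small excursions then occur at a sparse set of heights.

Let $f_1,\dots,f_K$ be non-decreasing and satisfy \eqref{eq:two}, and write $D=D_K$. If $f_K$ is bounded, take a constant word. Otherwise, let $\kappa$ be the first index for which $f_\kappa$ is unbounded. Changing the profiles by bounded factors, we may assume that $f_k=1$ for $k<\kappa$ and that $f_{k-1}\leq f_k$ for all $k$.

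A coordinate $l$ has \emph{level} $k$ if $D_{k-1}<l\leq D_k$. The coordinates of level less than $\kappa$ will stay zero, so only the levels $k\geq\kappa$ need attention. Put $l_0:=D_{\kappa-1}+1$ and
\[g_k(n):=\frac1{f_k(1)}\min_{1\leq h\leq n}\frac{nf_k(h)}h\qquad(k\geq\kappa).\]
This function is non-decreasing and unbounded. It satisfies $g_k(1)=1$, $g_k(2n)\leq2g_k(n)$, $g_k(n)\leq\min(n,f_k(n))$ and $g_k\asymp\widehat{f_k}$. From now on, $N$ denotes a power of $2$, and a \emph{box} is a set $\prod_l\{0,\dots,b_l\}\subset\Z^D$.

\begin{lemma}\label{lem:box}
There are boxes $R_k(N)$, for $\kappa\leq k\leq K$, supported on the levels $\kappa,\dots,k$, with the following properties.
\begin{enumerate}
\item[(a)] $|R_k(N)|\asymp f_k(N)$.
\item[(b)] A side $b_l$ of level $k'$ is at most $g_{k'}(N)/4$, and $b_{l_0}\to\infty$ as $N\to\infty$.
\item[(c)] For $k'\geq\kappa$, the cardinalities of the distinct sets among $\pi_{k'}R_k(N)$, with $\kappa\leq k\leq K$ and $N\leq n$, have sum $O(f_{k'}(n))$.
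\end{enumerate}
\end{lemma}
\begin{proof}
Put $R_{\kappa-1}(N)=\{0\}$. Given $k$ and $N$, let $N'$ be the least power of $2$ with $\lfloor\log_2f_k(N')\rfloor=\lfloor\log_2f_k(N)\rfloor$. Obtain $R_k(N)$ from $R_{k-1}(N')$ by giving each coordinate of level $k$ the side
\[b=\big\lfloor c\,\big(f_k(N')/f_{k-1}(N')\big)^{1/d_k}\big\rfloor.\]
By \eqref{eq:two}, a small constant $c>0$ ensures that $b\leq g_k(N')/4$. Since $(b+1)^{d_k}\asymp f_k(N')/f_{k-1}(N')$, (a) follows by induction. Part (b) follows because $N'\leq N$, $N'\to\infty$ as $N\to\infty$, and $f_\kappa$ is unbounded.

Each set in (c) is a copy of some $R_i(N'')$ with $i\leq k'$ and $N''\leq n$. For fixed $i$, this box depends only on $\lfloor\log_2f_i(N'')\rfloor$. By (a), the sum is bounded by at most $K$ geometric series, each of size $O(f_{k'}(n))$.
\end{proof}

List all triples $(N_j,R_j,v_j)$, $j\geq1$, where $R_j$ is one of the boxes $R_k(N_j)$ and $v_j\in R_j$ has the largest possible $l_0$-th coordinate. Denote this coordinate by $\beta_j$. Order the list so that $N_j$ is non-decreasing. Then $\beta_j\leq N_j$ and $\beta_j\to\infty$. Put
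\[\ell_j:=8DN_j,\qquad V_j:=(3j\ell_j)^{D+1},\qquad V_0:=1,\qquad T_0:=1.\]
Choose powers of two $p_1,T_1,p_2,T_2,\dots$, in this order, so large that
\begin{equation}\label{eq:scales}
p_i\geq\max(\ell_i,T_{i-1}),\qquad f_\kappa(p_i)\geq2^i(V_i+T_{i-1})^D,\qquad g_k(T_i)\geq2^{i+6}(p_i+V_i)
\end{equation}
for all $\kappa\leq k\leq K$. In particular, $T_i\geq128p_i$. An \emph{$i$-cell} is an interval of integers $[qT_i,(q+1)T_i)$ with $q\in\N$. The set
\[Z_i:=[T_i/2-2p_i,\ T_i/2+2p_i)+T_i\N\qquad(i\geq1)\]
is a union of $(i-1)$-cells.

\begin{lemma}\label{lem:cantor}
For $\kappa\leq k\leq K$ there is a set $E_k\subset\N$, disjoint from every $Z_i$, with the following properties.
\begin{enumerate}
\item[(a)] Any $n$ consecutive integers contain at most $4g_k(n)$ elements of $E_k$.
\item[(b)] The interval $[0,N)$ contains at least $g_k(N)/4$ elements of $E_k$.
\item[(c)] The intersection of $E_k$ with $[qT_i,(q+1)T_i)$ is either empty or equal to $qT_i+(E_k\cap[0,T_i))$.
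\end{enumerate}
\end{lemma}
\begin{proof}
Let $u(s):=\lfloor\log_2g_k(2^s)\rfloor$, so that $u(0)=0$ and $u(s+1)-u(s)\in\{0,1\}$. Let $E\subset\N$ consist of the integers whose binary digit of weight $2^s$ is zero whenever $u(s+1)=u(s)$. A dyadic interval of length $2^s$ contains either no element or $2^{u(s)}$ elements of $E$. Put $E_k:=E\setminus\bigcup_iZ_i$.

Any $n$ consecutive integers are covered by two dyadic intervals of length less than $2n$, which gives (a). Each condition defining $E_k$ is either $T_i$-periodic or constant on $i$-cells, which gives (c).

For (b), note that $|E\cap[0,N)|\geq g_k(N)/2$, and that $Z_i$ misses $[0,N)$ unless $N\geq T_i/2$. A dyadic interval of length $T_i/2$ that meets $E$ contains at least $g_k(T_i)/4$ elements of $E$, and at most $2p_i$ of them lie in $Z_i$. By \eqref{eq:scales}, removing $Z_i$ costs a proportion at most $2^{-i-3}$. Summing over $i$ proves (b).
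\end{proof}

Write $a_{k,i}:=|E_k\cap[0,T_i)|$. By Lemma \ref{lem:cantor} and \eqref{eq:scales},
\begin{equation}\label{eq:a}
a_{k,0}=1,\qquad a_{k,i}\mid a_{k,i+1},\qquad 2^{i+4}V_i\leq a_{k,i}\leq T_i\quad(i\geq1).
\end{equation}
Let $\iota(j)$ be the largest $i\geq1$ with $\beta_j\geq T_{i+1}^2$, or $0$ if there is none. Then $\iota(j)<j$ and $\iota(j)\to\infty$.

\medskip
\emph{The excursions.} A step at time $t$ changes one coordinate by $\pm1$ between $t$ and $t+1$. Excursion $j$ is a succession of \emph{stages}. Each stage lasts $2N_j$ units of time and makes all its steps, in a single coordinate, during its first half.

Write $\iota=\iota(j)$. We go through the coordinates $l\geq l_0$, taking $l_0$ last. If $l$ has level $k$, write $(v_j)_l=qa_{k,\iota}+q'$ with $0\leq q'<a_{k,\iota}$. We raise the $l$-th coordinate in two stages, where time is counted from the start of the stage:
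\begin{itemize}
\item a \emph{fine stage}, with $q'$ steps at the times $0,T_{\iota+1},2T_{\iota+1},\dots$, which is omitted if $l=l_0$;
\item a \emph{coarse stage}, with steps at the first $qa_{k,\iota}$ elements of $E_k$.
\end{itemize}
These steps fit into $[0,N_j)$, by the definition of $\iota$ and by Lemmas \ref{lem:box}(b) and \ref{lem:cantor}(b). The rising part of the excursion lasts at most $4DN_j$. We then repeat all the stages with negative steps. The excursion returns to $0$ within time $\ell_j$ and never leaves $R_j$.

\medskip
\emph{The path.} Start a copy of excursion $i$ at every time $s\in T_i/2+T_i\N$, unless $s\in Z_j$ for some $j$ with $\iota(j)<i<j$. Only finitely many $j$ are involved, and the time $s=T_i/2$ is never excluded. So the starting times form a non-empty periodic set. Let $F_i$ be the sum of these copies, and let $F:=\sum_iF_i$.

Every stage of a copy of excursion $j$ starts at a multiple of $T_{\iota(j)}$. We obtain the following facts.
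\begin{enumerate}
\item[(P1)] If $1\leq i\leq\iota(j)$, then the steps of $F_j$ avoid $Z_i$.
\item[(P2)] If $\iota(j)<i<j$, then every $i$-cell containing a copy of excursion $i$ avoids $Z_j$.
\item[(P3)] If $0\leq i\leq\iota(j)$, then a coarse stage of level $k$ of $F_j$ makes, in each $i$-cell, either no step or exactly the $a_{k,i}$ steps prescribed by $E_k\cap[0,T_i)$.
\end{enumerate}
The steps of $F_i$ are at distance more than $p_i$ from the complement of $Z_i$. Hence:
\begin{enumerate}
\item[(P4)] Steps of two different copies, with indices $i\leq j$, are at distance more than $p_i$. They are at distance more than $p_j$ if $i>\iota(j)$.
\end{enumerate}
In particular, $F$ is a path.

\begin{lemma}\label{lem:lower}
For $k\geq\kappa$ and all large $n$, we have $|\Delta_k^*(n)|\gtrsim f_k(\lceil n/(8D)\rceil)$.
\end{lemma}
\begin{proof}
Choose $N$ with $4DN\leq n<8DN$, and an index $j$ with $N_j=N$ and $R_j=R_k(N)$. Take a copy of excursion $j$ starting at time $s$. Its last rising stage makes at least $\beta_j/2$ steps. Let $t$ be the time of one of them. Then $s-\ell_j<t-n<s$. So $F_j(t-n)=0$, and the window $[t-n,t)$ lies both in $Z_j$ and in the $j$-cell of the copy. By (P1) and (P2), no $F_i$ with $i>\iota(j)$ and $i\neq j$ makes a step in this window.

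Let $1\leq i\leq\iota(j)$. Then $F_i(t)=0$ by (P1). Moreover, $F_i(t-n)=0$ unless $t$ lies in one of $\ell_i$ residue classes modulo $T_i$. By (P3) and \eqref{eq:a}, these classes contain a proportion at most $\ell_i/a_{\kappa,i}\leq2^{-i-4}$ of the times $t$. Thus at least $\beta_j/4$ of the times avoid all these classes, and for them
\[F(t)-F(t-n)=F_j(t).\]
These vectors are distinct, lie in $R_k(N)$, and agree with $v_j$ outside the coordinate $l_0$. Every copy of excursion $j$ yields the same vectors, because $T_{\iota(j)}$ divides $s$. So their projections lie in $\Delta_k^*(n)$.

The map $\pi_k$ is injective on $R_k(N)$, and $\beta_j\geq1$ for large $n$. Letting $v_j$ vary, we get $|\Delta_k^*(n)|\geq|R_k(N)|/8\gtrsim f_k(N)$.
\end{proof}

\begin{lemma}\label{lem:upper}
For $k\geq\kappa$, we have $|\Delta_k(n)|\lesssim f_k(n)$.
\end{lemma}
\begin{proof}
Let $J$ be the largest index with $p_J\leq n$, or $0$ if there is none. By (P4), at most one copy with an index $j>J$ makes a step in the window $[y,y+n)$. Write
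\[F(y+n)-F(y)=z+w,\]
where $z$ is the contribution of that copy, if it exists, and $w$ is the contribution of $F_1,\dots,F_J$. Let $i\leq J$ be the largest index with $F_i(y+n)\neq F_i(y)$, or $0$ if there is none.

If $i\geq1$, then $w$ lies in the cube of radius $i\ell_i$, and $y$ lies in one of $2\ell_i$ residue classes modulo $T_i$. So for each $i\geq0$, the pair $(w,\ y\bmod T_i)$ takes at most $V_i$ values. By \eqref{eq:scales} and \eqref{eq:a}, for every level $k'\geq\kappa$,
\begin{equation}\label{eq:sum}
\sum_{i=0}^JV_i\left(1+\frac{f_k(n)}{a_{k',i}}\right)\lesssim f_k(n).
\end{equation}
This accounts for the windows with $\pi_kz=0$. For the other windows the copy exists, and $i\leq\iota(j)$ by (P4). We distinguish three cases.

\emph{Case 1: $N_j>n$, and the window contains a step of a coarse stage.} It contains no step of any other stage of the copy. Let $k'\leq k$ be the level of the stage. Then $z$ lies on a coordinate axis, and its length is at most $4g_{k'}(n)\leq4f_k(n)$.

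By (P3), the number of steps made by the stage before a time $t$ is congruent modulo $a_{k',i}$ either to $0$ or to $|E_{k'}\cap[0,t\bmod T_i)|$. Once $i$, $k'$ and $y\bmod T_i$ are fixed, the length of $z$ therefore lies in at most four residue classes modulo $a_{k',i}$. These classes do not depend on $j$. This leaves $O(1+f_k(n)/a_{k',i})$ values of $z$, and \eqref{eq:sum} applies.

\emph{Case 2: $N_j>n$, and the window contains a step of a fine stage.} Again no other stage contributes. If $n\leq T_{\iota(j)+1}$, then $z$ is a single step, and \eqref{eq:sum} applies. Otherwise $\iota(j)+1\leq J$, and $z$ has length at most $T_{J-1}$. So $z+w$ lies in the cube of radius $T_{J-1}+V_J$. By \eqref{eq:scales}, this cube has $O(f_k(n))$ points.

\emph{Case 3: $N_j\leq n$.} Now $\pi_kz\in\pi_kR_j-\pi_kR_j$. The coordinate $l_0$ moves only in two coarse stages. As in Case 1, the $l_0$-th coordinate of $z$ lies in $O(1)$ residue classes modulo $a_{\kappa,i}$, which depend only on $i$ and $y\bmod T_i$.

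Since $a_{\kappa,i}\leq\beta_j+1$, this leaves $O(|\pi_kR_j|/a_{\kappa,i})$ values of $\pi_kz$. The set of these values depends on $j$ only through $\pi_kR_j$. By Lemma \ref{lem:box}(c), all indices $j$ together give $O(f_k(n)/a_{\kappa,i})$ values, and \eqref{eq:sum} applies once more.
\end{proof}

Theorem \ref{thm:two}, with $r=8D_K$, follows from Lemmas \ref{lem:code}, \ref{lem:lower} and \ref{lem:upper}. The finitely many $n$ omitted in Lemma \ref{lem:lower} affect only the constants.

\subsection{An obstruction to uniform recurrence}

We adapt an idea of Glasner \cite{G}: groups of circle-valued functions have dense cyclic subgroups and exhibit concentration of measure. We use the following form of the Efron--Stein inequality \cite{St}. If a function of $q$ independent random variables changes by at most $\delta$ when one variable is changed, then its variance is at most $q\delta^2$.

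\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $G$ be the group of measurable maps $z:[0,\infty)\to\mathbb R/\Z$, modulo null sets, for which
\[\|z\|:=\int_0^\infty\operatorname{dist}(z(t),0)\,dt\]
is finite. It is complete, separable and unbounded. Let $G_j$ consist of the maps supported in $[0,j)$ that are constant on the dyadic intervals of length $2^{-j}$. The groups $G_j$ form an increasing sequence of tori with dense union.

For a non-empty open set $U\subset G$, the set of $a\in G$ having a positive multiple in $U$ is open. It is dense by Kronecker's theorem, applied to $G_j$ for large $j$. By Baire's theorem, there is $a\in G$ whose positive multiples are dense. The profile $f(n):=1+\|na\|$ is subadditive and unbounded. By Theorem \ref{thm:one}, some binary word has abelian complexity $\asymp f$.

Suppose that $\omega$ is uniformly recurrent and that $\PP^{(k)}_\omega$ is equivalent to $f$. By Lemma \ref{lem:nec} and \eqref{eq:hat}, $B_k\leq Cf$ for some $C$. Fix a word of length $k$, and let $S(y)$ count its occurrences in $\omega$ that start before position $y$. Let $\mu$ be a limit point of $S(y)/y$. Then $n\mu$ lies between the least and the greatest value of $S(y+n)-S(y)$. Hence $\varphi(y):=S(y)-\mu y$ satisfies
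\[|\varphi(y)-\varphi(y')|\leq C+C\|ya-y'a\|.\]
It follows that $\psi(z):=\inf_{y\in\N}\big(\varphi(y)+C\|z-ya\|\big)$ is a finite $C$-Lipschitz function on $G$, and that $|\psi(ya)-\varphi(y)|\leq C$.

Let $s\geq1$, and choose $b\in\bigcup_jG_j$ with $\|a-b\|\leq1/s$. For the Haar measure of $G_j$, the variance of $\psi$ is at most $j2^j(C2^{-j})^2$, which tends to $0$. By Chebyshev's inequality and translation invariance, for large $j$ there is $z\in G_j$ such that all the values $\psi(z+hb)$, $0\leq h\leq s$, are within $1$ of the mean of $\psi$ on $G_j$.

Choose $y\in\N$ with $\|ya-z\|\leq1$. Then $\|(y+h)a-(z+hb)\|\leq2$ for $0\leq h\leq s$. So $\varphi$ oscillates by at most $6C+2$ on $[y,y+s]$.

By uniform recurrence, any given factor of $\omega$ occurs inside such an interval once $s$ is large. Therefore $|\varphi(y+n)-\varphi(y)|\leq6C+2$ for all $y,n\in\N$. This holds for every word of length $k$, so $B_k$ is bounded. By Lemma \ref{lem:nec}, $\PP^{(k)}_\omega$ is bounded. By \eqref{eq:hat}, $f=\widehat f$ is then bounded too, a contradiction.
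\end{proof}

\end{document}
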